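# A short proof of the Mineyev–Shlyakhtenko formula for free entropy dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mineyev and Shlyakhtenko proved that every finite self-adjoint generating tuple of a group algebra $\mathbb CG$ has non-microstates free entropy dimension $\beta_1(G)-\beta_0(G)+1$. We give a short proof from the definitions. We express the free Fisher information of a semicircular perturbation exactly as a least-squares problem over polynomials. The upper and lower bounds both follow from this identity, and no approximation of cocycles by coboundaries of bounded functions is needed.

## 1. Introduction

Let $G$ be a finitely generated group with $\ell^2$-Betti numbers $\beta_i(G)$, and put
$$b=\beta_1(G)-\beta_0(G)+1.$$
Equip $\mathbb CG$ with its canonical trace $\tau$. Let $X=(X_1,\dots,X_n)$ be any self-adjoint elements that generate $\mathbb CG$ as a unital algebra. Let $S=(S_1,\dots,S_n)$ be a free semicircular family of variance one, free from $X$. Write
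$$\Phi(t)=\Phi^*(X+\sqrt t\,S)\qquad(t>0)$$
for the free Fisher information of the perturbed tuple.

**Theorem.** *We have $\lim_{t\to0}t\,\Phi(t)=n-b$, and*
$$\delta^*(X)=\delta^\star(X)=\beta_1(G)-\beta_0(G)+1.$$
*In particular, both dimensions are independent of the choice of generators of $\mathbb CG$.*

### Previous proofs

The formula is due to Mineyev and Shlyakhtenko [MS]. Besides a change of generators, their proof has four ingredients:

1. Shlyakhtenko's lower bound for $\delta^*$ [S1]. It rests on partial conjugate variables and is applied to bounded operators that have Hilbert–Schmidt commutators with the generators.
2. The upper bound of Connes and Shlyakhtenko [CS], in terms of the $L^2$-homology of algebras.
3. A truncation theorem, which approximates $\ell^2$-cocycles by coboundaries of bounded functions and so supplies the operators needed in item 1.
4. Lück's theorem that induction preserves dimension.

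Shlyakhtenko [S2] gave a second proof. It replaces item 3 by a truncation theorem for unbounded self-adjoint operators and still relies on items 1 and 2. He later derived the upper bound directly by differentiating relations [S3, §2]. Charlesworth and Nelson [CN] recast the lower bound in terms of closable derivations, through their free Stein dimension.

### What is new

The contribution of this note is the proof, together with the exact identity on which it rests (Proposition 1). To my knowledge that identity has not been stated before. It replaces both item 1 and item 2, and it is proved here in full. Items 3 and 4 are not needed. The only property of groups used in the lower bound is that, in Cayley graph coordinates, the derivatives of distinct group elements are orthogonal.

Several ideas are borrowed. Step 1 of Proposition 1 reproves a formula of Voiculescu [V1]. Step 2 is a form of free Wick ordering, related to Voiculescu's coalgebra of the difference quotient [V2] and to free Appell polynomials [A]. The use of relations for the upper bound comes from [CS, S3], and the role of closability from [S2, CN]. The change of generators is of the kind used in [MS, CN]. Reading the derivative of a word as a path is Fox's free differential calculus.

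## 2. Definitions and standard facts

Polynomials are noncommutative, in variables $x_1,x_2,\dots$. All norms are Hilbert space norms, and inner products are linear in the first variable. We write $P_K$ for the orthogonal projection onto $K$.

**Free entropy dimension** [V1, CS]. Let $Y$ be a self-adjoint $n$-tuple in a tracial von Neumann algebra. Its conjugate variables are the vectors $\xi_j\in L^2(W^*(Y))$ such that, for all $k\ge0$ and all $i_1,\dots,i_k$,
$$\langle Y_{i_1}\cdots Y_{i_k},\xi_j\rangle=\sum_{r:\,i_r=j}\tau(Y_{i_1}\cdots Y_{i_{r-1}})\,\tau(Y_{i_{r+1}}\cdots Y_{i_k}).\tag{1}$$
One sets $\Phi^*(Y)=\sum_j\|\xi_j\|^2$ if these vectors exist, and $\Phi^*(Y)=\infty$ otherwise. With $S'$ a free semicircular family of variance one, free from $Y$,
$$\chi^*(Y)=\frac12\int_0^\infty\Big(\frac n{1+u}-\Phi^*(Y+\sqrt u\,S')\Big)du+\frac n2\log(2\pi e).$$
The two dimensions are
$$\delta^*(X)=n-\liminf_{t\to0}\frac{\chi^*(X+\sqrt t\,S)}{\log\sqrt t},\qquad \delta^\star(X)=n-\liminf_{t\to0}t\,\Phi(t).$$

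**Von Neumann dimension.** Let $\Lambda$ be a countable group and $K\subset\ell^2(\Lambda)^m$ a closed invariant subspace. Then
$$\dim_\Lambda K=\sum_{i=1}^m\|P_Ke_i\|^2,$$
where $e_i$ is the point mass at the identity in the $i$-th summand. Quotients are identified with orthogonal complements. We use the rank–nullity formula
$$\dim_\Lambda K=\dim_\Lambda\ker T+\dim_\Lambda\overline{TK}$$
for bounded equivariant maps $T$ between such spaces [L, Theorem 1.12]. In particular, bounded equivariant isomorphisms preserve dimension.

**Betti numbers.** Fix a tuple $\gamma=(\gamma_1,\dots,\gamma_m)$ that generates $G$ as a monoid. The Cayley graph has edge set $E=G\times\{1,\dots,m\}$, where $(g,i)$ is directed from $g$ to $g\gamma_i$. For an arbitrary function $f:G\to\mathbb C$, put $\nabla f(g,i)=f(g\gamma_i)-f(g)$. The space of $\ell^2$-cocycles is the closed invariant subspace
$$C=\{\nabla f: f\in\mathbb C^G\}\cap\ell^2(E)$$
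of $\ell^2(E)=\ell^2(G)^m$. As usual [CG, BV],
$$\beta_0(G)=\dim_G\ker\big(\nabla|_{\ell^2(G)}\big),\qquad \beta_1(G)=\dim_G\big(C/\overline{\nabla\ell^2(G)}\big).$$
Rank–nullity gives $\dim_G\overline{\nabla\ell^2(G)}=1-\beta_0(G)$, and hence
$$\dim_GC=b.\tag{2}$$

**A model for $(X,S)$.** Let $W$ be the monoid obtained by freely adjoining letters $s_1,\dots,s_n$ to $G$. Each element of $W$ is uniquely a word
$$g_0s_{j_1}g_1\cdots s_{j_k}g_k\qquad(k\ge 0,\ g_0,\dots,g_k\in G),$$
and we call $k$ its *degree*. The monoid algebra $\mathbb CW$ is a subspace of $\ell^2(W)$, and it acts on $\ell^2(W)$ by left multiplication. Let $L_j$ be left multiplication by $s_j$, and put
$$S_j=L_j+L_j^*.$$

This is the standard free product representation built from $\ell^2(G)$ and $n$ copies of $\ell^2(\mathbb N)$, with $L_j$ the unilateral shift of the $j$-th copy. The vector state at $1\in W$ extends $\tau$. For this state, $S$ is a free semicircular family of variance one, free from $\mathbb CG$ [VDN, §§1.5, 2.6]. We compute $\Phi(t)$ in this model.

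## 3. Fisher information as a least-squares problem

For a polynomial $q$, let $D_kq\in\mathbb CW$ be the part of degree $k$ of $q(X_1+s_1,\dots,X_n+s_n)$, and write $D=D_1$. Then
$$q(X+\varepsilon s)=q(X)+\varepsilon\,Dq+\sum_{k\ge2}\varepsilon^kD_kq.\tag{3}$$
This Taylor expansion is finite. Its terms have different degrees, so they are **orthogonal** in $\ell^2(W)$.

**Proposition 1.** *For every $t>0$,*
$$n-t\,\Phi(t)=\sum_{j=1}^nF_j(t),$$
*where, with the infimum taken over all polynomials $q$,*
$$F_j(t)=\inf_q\Big\{\frac1t\|q(X)\|^2+\|s_j-Dq\|^2+\sum_{k\ge2}t^{k-1}\|D_kq\|^2\Big\}.\tag{4}$$

*Proof.* Put $\varepsilon=\sqrt t$ and $Y=X+\varepsilon S$. Identify $L^2(W^*(Y))$ with the closure $V$ of $\{p(Y)1: p\text{ a polynomial}\}$ in $\ell^2(W)$.

*Step 1: the conjugate variables of $Y$ are $\xi_j=\varepsilon^{-1}P_Vs_j$.*

Let $B_j$ be the adjoint of right multiplication by $s_j$. It sends each word $ws_j$ to $w$ and kills all other words. Left and right multiplications commute, so $B_j$ commutes with $G$ and with every $L_i^*$. Also $B_jL_iw=L_iB_jw$ for every word $w\ne1$, while $B_jL_i1=\delta_{ij}1$ and $B_j1=0$. Hence
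$$[B_j,Y_i]=\varepsilon\,\delta_{ij}P_{\mathbb C1}.$$
Expanding the commutator in
$$\langle Y_{i_1}\cdots Y_{i_k}1,s_j\rangle=\langle[B_j,Y_{i_1}\cdots Y_{i_k}]1,1\rangle$$
gives $\varepsilon$ times the right side of (1). This proves the claim. Since $\|s_j\|=1$, it follows that
$$n-t\,\Phi(t)=\sum_j\big(1-\|P_Vs_j\|^2\big)=\sum_j\operatorname{dist}(s_j,V)^2.\tag{5}$$

*Step 2: $V$ is the closure of $\{q(X+\varepsilon s):q\text{ a polynomial}\}$.*

Put $Z_i=X_i+\varepsilon s_i\in\mathbb CW$, so that $Y_i\eta=Z_i\eta+\varepsilon L_i^*\eta$ for $\eta\in\mathbb CW$. Expand a product of $Z$'s according to the first letter $s$ that occurs:
$$Z_{i_1}\cdots Z_{i_k}=X_{i_1}\cdots X_{i_k}+\varepsilon\sum_{r=1}^kX_{i_1}\cdots X_{i_{r-1}}\,s_{i_r}\,Z_{i_{r+1}}\cdots Z_{i_k}.$$
For $a\in\mathbb CG$ and $\eta\in\mathbb CW$ we have $L_j^*a=0$ and $L_j^*(as_i\eta)=\delta_{ij}\tau(a)\eta$. So $L_j^*$ sends a product of $Z$'s to a linear combination of shorter products of $Z$'s. By induction on $k$,
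$$Y_{i_1}\cdots Y_{i_k}1=Z_{i_1}\cdots Z_{i_k}+(\text{a linear combination of shorter products of }Z\text{'s}).$$
This relation is triangular. Therefore the vectors $Y_{i_1}\cdots Y_{i_k}1$ and the vectors $Z_{i_1}\cdots Z_{i_k}$ have the same linear span, which proves the claim.

By Step 2,
$$\operatorname{dist}(s_j,V)^2=\inf_q\|s_j-\varepsilon^{-1}q(X+\varepsilon s)\|^2.$$
By (3) and Pythagoras' theorem, this equals $F_j(t)$. Now apply (5). ∎

## 4. The derivative modulo relations

As $t\to0$, the first term of (4) forces $q(X)$ to be small. This suggests that $F_j(t)$ tends to the squared distance from $s_j$ to the derivatives of exact relations $q(X)=0$. This section supplies what is needed to justify the limit and to evaluate it. Here $X$ may be any finite generating tuple of $\mathbb CG$, self-adjoint or not.

Let $H_X$ be the degree-one part of $\ell^2(W)$, with orthonormal basis $\{gs_jh\}$. The action $(g,h)\cdot\eta=g\eta h^{-1}$ identifies $H_X$ with $\ell^2(G\times G)^n$, with $e_j=s_j$. Write $D_X$ for $D$ when the tuple matters. This linear map is determined by
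$$Dx_j=s_j,\qquad D(pq)=(Dp)\,q(X)+p(X)\,Dq.\tag{6}$$
Define
$$R_X=\overline{\{Dq:q(X)=0\}},\qquad K_X=H_X/R_X.$$
If $q(X)=0$, $p(X)=g$ and $r(X)=h$, then $g(Dq)h=D(pqr)$. So $R_X$ is invariant under $G\times G$. By construction, $D$ descends to a linear map
$$d_X:\mathbb CG\to K_X,\qquad d_X(q(X))=Dq+R_X.$$
Since $d_X(X_j)=s_j+R_X$, the definition of dimension reads
$$\dim_{G\times G}K_X=\sum_j\|d_X(X_j)\|^2.\tag{7}$$

**Proposition 2.**

(a) $\sum_j\|d_X(X_j)\|^2=b$.

(b) *Let $(a_\nu)$ be a sequence in $\mathbb CG$ with $\|a_\nu\|\to0$ and $\sup_\nu\|d_X(a_\nu)\|<\infty$. Then $d_X(a_\nu)\to0$ weakly.*

*Proof. Step 1: it suffices to treat one generating tuple.*

Let $X'$ be another generating tuple, and choose polynomials $u_j$ with $u_j(X')=X_j$. Define an equivariant map $T:H_X\to H_{X'}$ by
$$T(gs_jh)=g\,(D_{X'}u_j)\,h.$$
It is bounded, because it is a finite matrix of convolutions by finitely supported functions on $G\times G$. By (6) we have the chain rule $TD_Xq=D_{X'}(q\circ u)$. Since $(q\circ u)(X')=q(X)$, it follows that $TR_X\subset R_{X'}$. The induced map $\bar T:K_X\to K_{X'}$ satisfies $\bar Td_X=d_{X'}$.

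Exchanging $X$ and $X'$ gives a bounded equivariant map in the other direction. The two maps are mutually inverse, because the translates of the vectors $d_X(X_j)$ span a dense subspace of $K_X$, and likewise for $X'$. A bounded equivariant isomorphism preserves dimension, boundedness and weak convergence. In view of (7), statements (a) and (b) hold for $X$ if they hold for $X'$.

*Step 2: the case $X=\gamma$.*

Identify $H_\gamma$ with $\bigoplus_{v\in G}\ell^2(E)$ by the following bijection of orthonormal bases:
$$gs_ih\ \longleftrightarrow\ \text{the edge }(g,i)\text{ in the summand }v=g\gamma_ih.$$
A monomial $w=x_{i_1}\cdots x_{i_k}$ spells a directed path in the Cayley graph from $1$ to $v=w(\gamma)$. Its derivative
$$Dw=\sum_{r=1}^k\gamma_{i_1}\cdots\gamma_{i_{r-1}}\,s_{i_r}\,\gamma_{i_{r+1}}\cdots\gamma_{i_k}$$
is the sum of the edges of that path, placed in the summand $v$.

The polynomials vanishing at $\gamma$ are spanned by the differences $w-w'$ of monomials with $w(\gamma)=w'(\gamma)$. So a vector $(c_v)_{v\in G}\in H_\gamma$ is orthogonal to $R_\gamma$ exactly when each $c_v$ has the same sum along all directed paths from $1$ to $v$.

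Every $c_v\in C$ has this property. Conversely, suppose that $c_v$ has it. Any vertex $g$ can be joined to $v$ by a directed path. Hence the sum $f(g)$ of $c_v$ along a directed path from $1$ to $g$ does not depend on the path, and $c_v=\nabla f\in C$. Therefore
$$K_\gamma\cong R_\gamma^\perp=\bigoplus_{v\in G}C,\qquad\text{and }d_\gamma(v)\text{ lies in the summand }v.$$

The vector $s_i$ is the edge $e_i=(1,i)$ in the summand $\gamma_i$. By (2),
$$\sum_i\|d_\gamma(\gamma_i)\|^2=\sum_i\|P_Ce_i\|^2=\dim_GC=b.$$
This proves (a).

For (b), write $a_\nu=\sum_va_\nu(v)\,v$. The component of $d_\gamma(a_\nu)$ in the summand $v$ is $a_\nu(v)\,d_\gamma(v)$, which tends to $0$ for each $v$. A bounded sequence in a Hilbert direct sum whose components all tend to $0$ converges weakly to $0$. ∎

## 5. Proof of the theorem

Return to the self-adjoint tuple $X$ of the theorem, and write $d=d_X$. We claim that, for each $j$,
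$$\lim_{t\to0}F_j(t)=\|d(X_j)\|^2.\tag{8}$$

*Upper bound.* Using a fixed $q$ with $q(X)=0$ in (4) gives
$$\limsup_{t\to0}F_j(t)\le\|s_j-Dq\|^2.$$
The infimum of the right side over such $q$ is $\operatorname{dist}(s_j,R_X)^2=\|d(X_j)\|^2$.

*Lower bound.* Taking $q=0$ shows that $F_j\le1$. Let $t_\nu\to0$ with $0<t_\nu\le1$. Choose $q_\nu$ attaining the infimum $F_j(t_\nu)$ to within $t_\nu$, and put $a_\nu=q_\nu(X)$. Drop the last sum in (4), and pass to the quotient by $R_X$ in the middle term. This gives
$$\frac{\|a_\nu\|^2}{t_\nu}+\|d(X_j)-d(a_\nu)\|^2\le F_j(t_\nu)+t_\nu\le2.$$
So $\|a_\nu\|\to0$ and the sequence $d(a_\nu)$ is bounded. By Proposition 2(b), $d(a_\nu)\to0$ weakly. The norm is weakly lower semicontinuous, so
$$\liminf_\nu F_j(t_\nu)\ge\liminf_\nu\|d(X_j)-d(a_\nu)\|^2\ge\|d(X_j)\|^2.$$
This proves (8).

Summing (8) over $j$ and using Propositions 1 and 2(a), we obtain
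$$\lim_{t\to0}\big(n-t\,\Phi(t)\big)=b.\tag{9}$$
In particular, $\delta^\star(X)=b$.

It remains to integrate. Variances of free semicircular families add, so
$$\chi^*(X+\sqrt t\,S)=\frac12\int_t^\infty\Big(\frac n{1+u-t}-\Phi(u)\Big)du+\frac n2\log(2\pi e).$$
Taking $q=x_j$ in (4) gives $0\le F_j(u)\le\|X_j\|^2/u$, and hence $\Phi(u)=n/u+O(u^{-2})$. The part of the integral over $[1,\infty)$ is therefore bounded uniformly for $0<t<1$. So is $\int_t^1 n(1+u-t)^{-1}du$. By (9), as $t\to0$,
$$\chi^*(X+\sqrt t\,S)=-\frac12\int_t^1\Phi(u)\,du+O(1)=\big(n-b+o(1)\big)\log\sqrt t.$$
Hence $\delta^*(X)=b$. ∎
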